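\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\fracn}{\tfrac{1}{n}}

\title{A Short Proof of the Rates for $\{\ell_1,\ell_2,\ell_\infty\}$-Regularization in High-Dimensional Errors-in-variables Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belloni, Rosenbaum and Tsybakov obtained rates of convergence for two estimators that combine $\ell_1$, $\ell_2$ and $\ell_\infty$ penalties in sparse linear regression with a noisy design. We give one short, self-contained proof for both estimators. It measures the error by its coordinatewise overlap with the true parameter. A single inequality for this overlap gives the cone condition, the a priori $\ell_1$-bound and the control of both auxiliary variables of the program. A single deviation lemma, applied twice, replaces the seven stochastic bounds used in the original argument. We recover all the estimation and prediction bounds, with the same sensitivities and a smaller failure probability. We also show that the absence of correlation between the design errors, which the original proof uses implicitly, cannot be dropped.
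\end{abstract}

\section{Introduction}

When the covariates of a sparse regression are measured with error, the estimator has to allow for noise whose size depends on the unknown parameter. We study this situation in the model
\begin{eqnarray*}
y&=&X\theta^*+\xi,\\
Z&=&X+W.
\end{eqnarray*}
The data are $y\in\R^n$ and the $n\times p$ matrix $Z$. The design $X$ and the noises $\xi$ and $W$ are not observed. The parameter $\theta^*$ lies in a known set $\Theta\subset\R^p$ and is $s$-sparse, that is, at most $s$ of its coordinates differ from zero. The dimension $p$ may far exceed $n$.

The first estimator in the line of work that concerns us is the Matrix Uncertainty (MU) selector of \cite{RT1}, a version of the Dantzig selector \cite{CT} whose tolerance grows with $|\theta|_1$. If the entries of $W$ are bounded by $\bar\delta$ and the design is well behaved, its $\ell_q$-error is at most of order
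\[
s^{1/q}\Big\{\sqrt{(\log p)/n}+(\bar\delta+\bar\delta^2)|\theta^*|_1\Big\}.
\]
If $W$ is centered and its variances can be estimated accurately, the bias of $Z^TZ$ can be removed. This is done by the compensated MU selector of \cite{RT2} and by the conic estimator of \cite{BRTconic}. The latter reaches the rate
\[
s^{1/q}\sqrt{(\log p)/n}\,(|\theta^*|_2+1).
\]
Corrected versions of the Lasso are studied in \cite{LW,DZ}. Later work on conic estimators treats errors that are dependent across observations \cite{RZ} and pivotal tuning \cite{BKR}.

Belloni, Rosenbaum and Tsybakov \cite{BRT} added an $\ell_\infty$ penalty to the conic program. Their main theorem \cite[Theorem 1]{BRT} states that, for bounded centered errors and with no estimate of the variances, the resulting $\{\ell_1,\ell_2,\ell_\infty\}$-MU selector has error at most of order
\[
s^{1/q}\Big\{\sqrt{(\log p)/n}\,(|\theta^*|_2+1)+\bar\delta^2|\theta^*|_\infty\Big\},
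\]
provided that $\bar\delta^2+\sqrt{(\log p)/n}$ is small compared with the $\ell_1$-sensitivity of the design. Without this proviso, both norms of $\theta^*$ become $|\theta^*|_1$. Theorems 2 and 3 of \cite{BRT} are the counterparts for a compensated estimator. The proof of the main theorem imports seven deviation bounds from \cite{RT2,BRTconic} and draws four separate consequences from the optimality of the estimator. The compensated estimator is then analyzed anew, through three more lemmas.

Our aim is to prove these three theorems more simply. The main device is the overlap between the error $\Delta=\hat\theta-\theta^*$ and the parameter,
\[
d=\sum_{j=1}^p\min(|\Delta_j|,|\theta^*_j|).
\]
Optimality says that a sum of three non-negative terms is at most a constant times $d$; see \eqref{eq:overlap}. This one inequality contains the four consequences just mentioned. The two forms of the rate then correspond to the two obvious bounds $d\le|\theta^*|_1$ and $d\le|\Delta|_1$. On the stochastic side, we keep the residual $\xi-W\theta^*$ in one piece and we center $W^TW$ instead of separating its diagonal. One deviation lemma then suffices, and the compensated estimator is handled by changing a diagonal matrix in the same proof.

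The other ingredients are known. The plan of checking that $\theta^*$ is feasible and then working on a cone is that of \cite{CT,BiRiTs}, and the sensitivities come from \cite{GT}. The final absorption of a small term is as in \cite{RT2,BRTconic,BRT}. Centered scores and Gram matrices are used in \cite{LW,RZ,BKR}, and our deviation lemma is the usual Bernstein argument \cite[Chapter 2]{V}, written out in full. For the $\ell_1$ penalty alone, \eqref{eq:overlap} reduces to $|\Delta|_1\le2d$, which is the cone inequality of \cite{CRT} optimized over the index set. What we add is the observation that $d$ also controls the auxiliary variables.

One hypothesis needs a comment. The deviation bounds quoted in \cite{BRT} are proved in \cite{RT2,BRTconic} under the condition $\E(W_{ij}W_{ik})=0$ for $j\ne k$. The December 2014 version of \cite{BRT}, to which we refer throughout, relies on this condition through those bounds but does not list it. We assume it in a slightly weaker, averaged form, and we show that the main theorem is false without it.

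Section \ref{sec:assump} gives the notation, the assumptions and the stochastic bounds. The main theorem is proved in Section \ref{sec:first}, and the compensated estimator is treated in Section \ref{sec:second}. The appendix contains the example with correlated errors, which is not needed for the proofs.

\section{Notation, assumptions, and preliminary lemmas}\label{sec:assump}

We first fix the conditions on the design and on the noises, and then prove the probabilistic estimates needed later.

\subsection{Notation}

We write $|\cdot|_q$ for the $\ell_q$-norm of a vector and $|A|_\infty$ for the largest absolute entry of a matrix, so that $|Av|_\infty\le|A|_\infty|v|_1$. The vector $\theta_J$ is obtained from $\theta$ by setting to zero the coordinates outside $J$. We use the conventions $1/\infty=0$ and $1/0=\infty$. For $\gamma>0$, a random variable $\eta$ is \emph{$\gamma$-sub-gaussian} if $\E e^{h\eta}\le e^{\gamma^2h^2/2}$ for every $h\in\R$. Such a variable is centered. A random vector is $\gamma$-sub-gaussian if its inner product with every unit vector is.

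\subsection{Design matrix}

\begin{itemize}
\item[(A1)] \emph{The design $X$ is non-random.}
\end{itemize}
Let $\Psi=\fracn X^TX$ and $m_2=\max_j\Psi_{jj}$. By the Cauchy--Schwarz inequality, $|\Psi|_\infty=m_2$. For $a>0$, let $C_J(a)=\{\Delta\in\R^p:|\Delta_{J^c}|_1\le a|\Delta_J|_1\}$. The \emph{$\ell_q$-sensitivity} of \cite{GT} is
\[
\kappa_q(s,a)=\min_{|J|\le s}\ \min_{\Delta\in C_J(a),\ |\Delta|_q=1}|\Psi\Delta|_\infty .
\]
Both estimators have two tuning constants $\lambda,\nu>0$, and we abbreviate
\[
\kappa_q=\kappa_q(s,1+\lambda+\nu),\qquad K=2+\lambda+\nu .
\]

\subsection{Disturbances}

\begin{itemize}
\item[(A2)] \emph{The variables $\xi_1,\dots,\xi_n$ are independent and $\sigma$-sub-gaussian.}
\item[(A3)] \emph{The rows $w_1,\dots,w_n$ of $W$ are independent and $\sigma_*$-sub-gaussian, $W$ is independent of $\xi$, and the matrix $D=\fracn\E(W^TW)$ is diagonal.}
\end{itemize}

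\subsection{Bounds on the stochastic error terms}

\begin{lemma}\label{lem:dev}
Assume (A1) and (A3). Let $\zeta\in\R^n$ have $\gamma$-sub-gaussian coordinates, and suppose that the pairs $(w_i,\zeta_i)$, $i=1,\dots,n$, are independent of one another. For every $x>0$, with probability at least $1-4pe^{-nx^2/2}$,
\[
\big|\fracn X^T\zeta\big|_\infty\le\gamma\sqrt{m_2}\,x
\qquad\text{and}\qquad
\big|\fracn(W^T\zeta-\E W^T\zeta)\big|_\infty\le4\gamma\sigma_*\max(x,x^2).
\]
\end{lemma}

\begin{proof}
It is enough to show that each of the $4p$ one-sided coordinate bounds fails with probability at most $e^{-nx^2/2}$. The coordinates of $\fracn X^T\zeta$ are $\gamma\sqrt{m_2/n}$-sub-gaussian, so for them this is Chernoff's bound.

If $\eta$ is $1$-sub-gaussian and $N$ is an independent standard normal variable, then $\E e^{\eta^2/4}=\E e^{\eta N/\sqrt2}\le\E e^{N^2/4}=\sqrt2$. Fix $j$ and let $U_i=\pm W_{ij}\zeta_i/(4\gamma\sigma_*)$. Since $|U_i|\le(W_{ij}^2/\sigma_*^2+\zeta_i^2/\gamma^2)/8$, the Cauchy--Schwarz inequality gives $\E e^{|U_i|}\le\sqrt2$. Expanding the exponential, we get for $0\le h\le1$
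\[
\E e^{hU_i}\le1+h\E U_i+h^2(\sqrt2-1)\le e^{h\E U_i+h^2/2}.
\]
Hence $\Prob\{\fracn\sum_i(U_i-\E U_i)>z\}\le e^{n(h^2/2-hz)}$. Take $h=\min(x,1)$ and $z=\max(x,x^2)$, so that $hz=x^2$ and $h^2\le x^2$.
\end{proof}

Fix $0<\e<1$ and put
\[
r=\sqrt{\frac{2\log(2p/\e)}{n}}.
\]
In this notation, the thresholds of \cite{BRT} are
\begin{equation}\label{eq:tuning}
\mu=\sigma_*\sqrt{m_2}\,r+\max(\gamma_2r,\,r^2/t_2),\qquad
\tau=\sigma\sqrt{m_2}\,r+\max(\gamma_0r,\,r^2/t_0).
\end{equation}
The positive constants $\gamma_0,t_0,\gamma_2,t_2$ depend only on the noise levels and are left unspecified there. We allow any values such that
\begin{equation}\label{eq:constants}
\min(\gamma_2,1/t_2)\ge4\sigma_*^2,\qquad\min(\gamma_0,1/t_0)\ge4\sigma\sigma_*;
\end{equation}
see also Remark \ref{rem:constants}. Below, $C$, $C_0$, $C_1$ and $c_1$ are positive constants that depend only on these four numbers, on $\sigma,\sigma_*,m_2,\lambda,\nu$, and on the constant $c$ in the sensitivity condition when it is imposed. The value of $C$ may change from line to line.

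The noise enters the analysis through the centered vector and matrix
\[
g=\fracn Z^T(y-Z\theta^*)+D\theta^*,\qquad G=\fracn Z^TZ-\Psi-D .
\]
By these definitions, for every $\theta\in\R^p$,
\begin{equation}\label{eq:identity}
\fracn Z^T(y-Z\theta)=g-D\theta-(\Psi+G)(\theta-\theta^*).
\end{equation}

\begin{lemma}\label{lem:event}
Assume (A1)--(A3). With probability at least $1-3\e$,
\[
|g|_\infty\le\mu|\theta^*|_2+\tau\qquad\text{and}\qquad|G|_\infty\le C\max(r,r^2).
\]
\end{lemma}

\begin{proof}
For $\zeta=\xi-W\theta^*$ we have $ng=X^T\zeta+(W^T\zeta-\E W^T\zeta)$. Lemma \ref{lem:dev} with $\gamma=\sigma+\sigma_*|\theta^*|_2$ and $x=r$ gives the first bound, outside an event of probability at most $2\e$. Next, $nG=X^TW+(X^TW)^T+(W^TW-\E W^TW)$. Lemma \ref{lem:dev} applied to each column of $W$, with $\gamma=\sigma_*$ and $x=2r$, gives the second bound, outside an event of probability at most $4p^2(\e/(2p))^4\le\e$.
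\end{proof}

\section{$\{\ell_1,\ell_2,\ell_\infty\}$-MU selector}\label{sec:first}

In this section no estimate of $D$ is available, but the design errors are bounded.
\begin{itemize}
\item[(A4)] \emph{With probability one, $|W|_\infty\le\bar\delta$.}
\end{itemize}
The $\{\ell_1,\ell_2,\ell_\infty\}$-MU selector of \cite{BRT} is the component $\hat\theta$ of any solution $(\hat\theta,\hat t,\hat u)$ of
\begin{equation}\label{eq:program}
\begin{aligned}
&\text{minimize}&&|\theta|_1+\lambda t+\nu u\quad\text{over }\theta\in\Theta,\ t\ge|\theta|_2,\ u\ge|\theta|_\infty\\
&\text{subject to}&&\big|\fracn Z^T(y-Z\theta)\big|_\infty\le\mu t+\bar\delta^2u+\tau .
\end{aligned}
\end{equation}
The following is Theorem 1 of \cite{BRT}, with probability $1-3\e$ in place of $1-7\e$.

\begin{theorem}\label{th:main}
Assume (A1)--(A4), and let $\theta^*\in\Theta$ be $s$-sparse. Let $0<\e<1$, $\lambda,\nu>0$ and $1\le q\le\infty$, and suppose that $\kappa_q\ge cs^{-1/q}$ for some $c>0$. With probability at least $1-3\e$, the $\{\ell_1,\ell_2,\ell_\infty\}$-MU selector satisfies
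\begin{equation}\label{eq:rate1}
|\hat\theta-\theta^*|_q\le Cs^{1/q}\big\{r(|\theta^*|_1+1)+\bar\delta^2|\theta^*|_1\big\}.
\end{equation}
Suppose also that $\bar\delta^2+\sqrt{\log(p/\e)/n}\le c_1\kappa_1$, with $c_1$ sufficiently small. Then, on the same event,
\begin{equation}\label{eq:rate2}
|\hat\theta-\theta^*|_q\le Cs^{1/q}\big\{r(|\theta^*|_2+1)+\bar\delta^2|\theta^*|_\infty\big\},
\end{equation}
and, if these assumptions hold with $q=1$,
\begin{equation}\label{eq:rate3}
\fracn|X(\hat\theta-\theta^*)|_2^2\le Cs\big\{r^2(|\theta^*|_2+1)^2+\bar\delta^4|\theta^*|_\infty^2\big\}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\e<1/3$, in which case $r\le2\sqrt{\log(p/\e)/n}$. The argument is deterministic on the event of Lemma \ref{lem:event}. Let $J$ be the support of $\theta^*$, and set
\[
\Delta=\hat\theta-\theta^*,\qquad d_j=\min(|\Delta_j|,|\theta^*_j|),\qquad d=\sum_{j=1}^pd_j\le\min(|\Delta_J|_1,|\theta^*|_1).
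\]

\noindent\emph{Step 1: the overlap inequality.} By (A3) and (A4), $|D\theta|_\infty\le\bar\delta^2|\theta|_\infty$ for all $\theta$. So \eqref{eq:identity} and the bound on $g$ show that $(\theta^*,|\theta^*|_2,|\theta^*|_\infty)$ is feasible in \eqref{eq:program}, and therefore
\begin{equation}\label{eq:optimal}
|\hat\theta|_1+\lambda\hat t+\nu\hat u\le|\theta^*|_1+\lambda|\theta^*|_2+\nu|\theta^*|_\infty .
\end{equation}
In each coordinate,
\[
|\hat\theta_j|\ \ge\ \big||\theta^*_j|-|\Delta_j|\big|\ =\ |\theta^*_j|+|\Delta_j|-2d_j\ \ge\ |\theta^*_j|-d_j .
\]
Summing over $j$ gives $|\hat\theta|_1\ge|\theta^*|_1+|\Delta|_1-2d$. We insert this in \eqref{eq:optimal} and add $(\lambda+\nu)d$ to both sides:
\begin{equation}\label{eq:overlap}
|\Delta|_1+\lambda\big(\hat t+d-|\theta^*|_2\big)+\nu\big(\hat u+d-|\theta^*|_\infty\big)\le Kd .
\end{equation}
Since $|\theta^*_j|\le|\hat\theta_j|+d_j$ for all $j$, we have $|\theta^*|_2\le\hat t+d$ and $|\theta^*|_\infty\le\hat u+d$. Thus the three terms on the left of \eqref{eq:overlap} are non-negative, and each is at most $Kd$. In particular $|\Delta|_1\le K|\Delta_J|_1$, which means that $\Delta\in C_J(1+\lambda+\nu)$. Hence, for all $1\le k\le\infty$,
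\begin{equation}\label{eq:sens}
\kappa_k|\Delta|_k\le|\Psi\Delta|_\infty .
\end{equation}

\noindent\emph{Step 2: a bound on $|\Psi\Delta|_\infty$.} We claim that
\begin{equation}\label{eq:master}
|\Psi\Delta|_\infty\le C_0\big\{r(|\theta^*|_2+1)+\bar\delta^2|\theta^*|_\infty+(r+\bar\delta^2)\,d\big\}.
\end{equation}
If $r>1$, this holds because $|\Psi\Delta|_\infty\le m_2|\Delta|_1\le m_2Krd$. If $r\le1$, then $\mu$, $\tau$ and $|G|_\infty$ are at most $Cr$. Identity \eqref{eq:identity} at $\theta=\hat\theta$ and the constraint in \eqref{eq:program} give
\[
|\Psi\Delta|_\infty\le|g|_\infty+\bar\delta^2\hat u+|G|_\infty|\Delta|_1+(\mu\hat t+\bar\delta^2\hat u+\tau).
\]
Here $|g|_\infty\le Cr(|\theta^*|_2+1)$, while \eqref{eq:overlap} gives $|\Delta|_1\le Kd$, $\hat t\le|\theta^*|_2+Kd/\lambda$ and $\hat u\le|\theta^*|_\infty+Kd/\nu$. This proves \eqref{eq:master}.

\medskip
\noindent\emph{Step 3: the two bounds on $d$.} Using $d\le|\theta^*|_1$ and $|\theta^*|_\infty\le|\theta^*|_2\le|\theta^*|_1$ in \eqref{eq:master}, and then \eqref{eq:sens}, we obtain \eqref{eq:rate1}.

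Under the additional assumption we use $d\le|\Delta|_1$ instead. By \eqref{eq:sens},
\[
(r+\bar\delta^2)\,d\le2c_1\kappa_1|\Delta|_1\le2c_1|\Psi\Delta|_\infty .
\]
If $c_1\le1/(4C_0)$, then \eqref{eq:master} becomes $|\Psi\Delta|_\infty\le2C_0\{r(|\theta^*|_2+1)+\bar\delta^2|\theta^*|_\infty\}$. Now \eqref{eq:rate2} follows from \eqref{eq:sens}, and \eqref{eq:rate3} follows from
\begin{equation}\label{eq:pred}
\fracn|X\Delta|_2^2=\Delta^T\Psi\Delta\le|\Delta|_1|\Psi\Delta|_\infty
\end{equation}
together with \eqref{eq:sens} for $k=1$.
\end{proof}

\begin{remark}\label{rem:constants}
The size of the constants in \eqref{eq:constants} matters only for the feasibility of $\theta^*$. In \cite{BRT}, the constants are chosen so that
\[
\big|\fracn W^T\xi\big|_\infty\le\max(\gamma_0r,r^2/t_0)\quad\text{and}\quad|M\theta^*|_\infty\le\max(\gamma_2r,r^2/t_2)|\theta^*|_2
\]
each hold with probability at least $1-\e$, where $M$ is the off-diagonal part of $\fracn W^TW$. Any such choice is covered, even if it violates \eqref{eq:constants}. Indeed, these two inequalities, (A4), and the bound on $\fracn X^T(\xi-W\theta^*)$ from the proof of Lemma \ref{lem:event} give feasibility by the triangle inequality. The rest of the proof is unchanged, and the probability is at least $1-5\e$.
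\end{remark}

\section{$\{\ell_1,\ell_2,\ell_\infty\}$-compensated MU selector}\label{sec:second}

We now drop (A4) and suppose that $D$ can be estimated, at an arbitrary rate.
\begin{itemize}
\item[(A5)] \emph{A diagonal matrix $\widehat D$, computed from the data, satisfies $\Prob\{|\widehat D-D|_\infty\ge b(\e)\}\le\e$ for all $0<\e<1$, where $b(\e)>0$.}
\end{itemize}
Write $b=b(\e)$ and $\beta=b+\max(\gamma_0r,r^2/t_0)$. The $\{\ell_1,\ell_2,\ell_\infty\}$-compensated MU selector of \cite{BRT} is defined by \eqref{eq:program}, with $\mu$ and $\tau$ as in \eqref{eq:tuning} and the last constraint replaced by
\[
\big|\fracn Z^T(y-Z\theta)+\widehat D\theta\big|_\infty\le\mu t+\beta u+\tau .
\]
Parts (i) and (ii) of the next result imply Theorems 2 and 3 of \cite{BRT} respectively, where the probability is $1-8\e$.

\begin{theorem}\label{th:comp}
Assume (A1)--(A3) and (A5), and let $\theta^*\in\Theta$ be $s$-sparse. Let $0<\e<1$, $\lambda,\nu>0$ and $1\le q\le\infty$, and set
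\[
R_1=r(|\theta^*|_1+1)+b|\theta^*|_1,\qquad R_2=r(|\theta^*|_2+1)+b|\theta^*|_\infty .
\]
With probability at least $1-4\e$, the $\{\ell_1,\ell_2,\ell_\infty\}$-compensated MU selector $\hat\theta$ has the following properties.
\begin{itemize}
\item[(i)] If $\kappa_q\ge cs^{-1/q}$ for some $c>0$ and $s\le c_1\min\{\sqrt{n/\log(p/\e)},\,1/b\}$, with $c_1$ sufficiently small, then
\[
|\hat\theta-\theta^*|_q\le Cs^{1/q}R_2,\qquad\fracn|X(\hat\theta-\theta^*)|_2^2\le CsR_2^2 .
\]
\item[(ii)] With no condition on $s$ or on the sensitivities,
\[
|\hat\theta-\theta^*|_q\le\frac{CR_1}{\kappa_q},\qquad\fracn|X(\hat\theta-\theta^*)|_2^2\le C\min\Big\{\frac{R_1^2}{\kappa_1},\ R_1|\theta^*|_1\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\e<1/4$. We work on the intersection of the event of Lemma \ref{lem:event} with $\{|\widehat D-D|_\infty\le b\}$. Adding $\widehat D\theta$ to both sides of \eqref{eq:identity} replaces $D$ on the right by the diagonal matrix $D-\widehat D$, and $|(D-\widehat D)\theta|_\infty\le\beta|\theta|_\infty$. Steps 1 and 2 above therefore hold word for word with $\beta$ in place of $\bar\delta^2$. For $r\le1$ we have $\beta\le b+Cr$, and the bound used for $r>1$ does not involve $\beta$. We thus have \eqref{eq:overlap}, \eqref{eq:sens} and
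\begin{equation}\label{eq:master2}
|\Psi\Delta|_\infty\le C_1\{R_2+(r+b)\,d\}.
\end{equation}

Under the assumptions of (i), $(r+b)s\le3c_1$ and
\[
d\le|\Delta_J|_1\le s^{1-1/q}|\Delta|_q\le(s/c)|\Psi\Delta|_\infty .
\]
For $c_1\le c/(6C_1)$, inequality \eqref{eq:master2} then gives $|\Psi\Delta|_\infty\le2C_1R_2$, and so $|\Delta|_1\le Kd\le CsR_2$. For (ii), the bound $d\le|\theta^*|_1$ gives $|\Psi\Delta|_\infty\le2C_1R_1$ and $|\Delta|_1\le K|\theta^*|_1$. In both cases, \eqref{eq:sens} and \eqref{eq:pred} complete the proof.
\end{proof}

\begin{remark}
The proof works for every $\beta$ between $b$ and $b+\max(\gamma_0r,r^2/t_0)$, so one may simply take $\beta=b$. In \cite{BRT}, the second summand is there to bound the diagonal of $\fracn W^TW-D$ with probability at least $1-\e$. With this further event, Remark \ref{rem:constants} extends to Theorem \ref{th:comp}, with probability at least $1-7\e$.
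\end{remark}

\section*{Appendix: Correlated design errors}

We show that \eqref{eq:rate1}, \eqref{eq:rate2} and \eqref{eq:rate3} all fail if $D$ is not required to be diagonal in (A3). Fix $\e<1/7$ and $p\ge2$. Let $\mathbf 1\in\R^p$ be the vector of ones and let $P=\mathbf 1\mathbf 1^T/p$. For $n\ge p$, choose $X$ with $\Psi=I$, and take
\[
\Theta=\R^p,\quad\theta^*=(1,1,0,\dots,0)^T,\quad\lambda=1,\quad\nu=2,\quad\xi=0,\quad w_i=\eta_i\mathbf 1/\sqrt p,
\]
where the $\eta_i$ are independent symmetric signs. Then $D=\fracn W^TW=P$, and all the other requirements in (A1)--(A4) hold with $\sigma=\sigma_*=m_2=1$ and $\bar\delta^2=1/p$. Moreover, $s=2$ and $\kappa_1\ge1/10$, since $|\Delta|_1\le5|\Delta_J|_1\le10|\Delta|_\infty$ on $C_J(4)$ when $|J|\le2$. Both sensitivity conditions of Theorem \ref{th:main} therefore hold with $q=1$ once $p$, and then $n$, are large enough.

Let $n\to\infty$ with $p$ fixed. Then $r,\mu,\tau\to0$ and, in probability, $\fracn X^TW\to0$. Hence $\fracn Z^TZ\to I+P$ and $\fracn Z^Ty\to\theta^*$ in probability. A least squares estimator, together with its $\ell_2$- and $\ell_\infty$-norms, is feasible in \eqref{eq:program}. It converges to $(I+P)^{-1}\theta^*=\theta^*-\mathbf 1/p$, whose $\ell_1$-, $\ell_2$- and $\ell_\infty$-norms are at most $3$, $\sqrt2$ and $1$. The optimal value $V$ of \eqref{eq:program} thus satisfies
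\[
V\le5+\sqrt2+o_P(1).
\]
In particular, $(\hat\theta,\hat t,\hat u)$ is bounded in probability, and the constraint gives $|\Delta+P\hat\theta|_\infty\le\hat u/p+o_P(1)$, where $\Delta=\hat\theta-\theta^*$. The coordinates of $\Delta+P\hat\theta$ add up to $2+2\sum_j\Delta_j$, so $\hat u\ge2-2|\Delta|_1-o_P(1)$. It follows that
\[
V\ge(2-|\Delta|_1)+(\sqrt2-|\Delta|_1)+2(2-2|\Delta|_1)-o_P(1).
\]
Comparing the two bounds on $V$, we find
\[
|\Delta|_1\ge\frac16-o_P(1),\qquad\fracn|X\Delta|_2^2=|\Delta|_2^2\ge\frac1{36p}-o_P(1).
\]
For $q=1$, the right-hand sides of \eqref{eq:rate1}, \eqref{eq:rate2} and \eqref{eq:rate3} tend to $4C/p$, $2C/p$ and $2C/p^2$, where $C$ does not depend on $p$. For $p$ large, each of the three bounds is therefore violated with probability tending to one.

\end{document}
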